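# The wrapped Floer algebra of a cotangent fibre, from short geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Abouzaid's theorem that the wrapped Floer $A_\infty$ algebra of a cotangent fibre is equivalent to the algebra of chains on the based loop space. The proof works over $\mathbb Z$ for every closed manifold. It uses no Morse theory on loop spaces and no moduli space of dimension greater than one. The only curve counts we evaluate are those of nearly constant curves.

## 1. Introduction

Let $Q$ be a closed smooth manifold, let $q\in Q$, and let $b\in H^2(T^*Q;\mathbb Z/2)$ be the pullback of $w_2(Q)$. Put
$$A=CW^*_b(T^*_qQ),\qquad R=C_{-*}(\Omega_qQ).$$
Here $A$ is the endomorphism algebra of the fibre in the wrapped Fukaya category with background class $b$, and $R$ is the dg algebra of normalised cubical chains on Moore loops. Coefficients are in $\mathbb Z$.

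**Theorem** (Abouzaid [A12, Theorem 1.1]). *There is an $A_\infty$ equivalence $A\to R$, that is, an $A_\infty$ homomorphism whose linear term is a chain homotopy equivalence.*

### Previous proofs

Abbondandolo and Schwarz [AbSc] proved the isomorphism on homology by coupling Floer's equation to Morse theory on a Hilbert manifold of paths. Three proofs of the $A_\infty$ statement are the relevant comparisons.

* Abouzaid [A12] builds a homomorphism from compatible fundamental chains on compactified moduli spaces of half-discs of all dimensions. A further degeneration shows that it inverts the Abbondandolo–Schwarz isomorphism.
* Asplund [As], for spin $Q$, shows that such a homomorphism is triangular for the action filtration. This needs the same chain-level construction, a Morse model of the loop space, and a transversality analysis of the diagonal discs.
* Ganatra, Pardon and Shende [GPS1, Corollary 6.1] deduce the theorem, also for open $Q$, from their comparison with microlocal sheaves. That comparison uses stop removal, the wrapping exact triangle and the generation theorem of [GPS2].

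### What is new

The proof below uses none of these results or constructions. It has two steps.

1. Take a fine triangulation of $Q$ and put a cotangent fibre at each simplex. The simplicial boundary operator, with short geodesics as coefficients, makes these fibres into a twisted complex $T$. We show that $T$ is isomorphic to the zero section. Curves with short inputs are small, so this reduces to two applications of the acyclic carrier argument.
2. In particular, $\hom(T_q^*Q,T)$ has the homology of a point, as does the total space of the path fibration. Since $A$ lives in non-positive degrees, a classical comparison argument gives $A\simeq R$.

It is known that the zero section is a twisted complex of fibres, by the generation theorems of [A11, GPS2]. The first of these uses the theorem above. Our contribution is a direct local proof of this fact for an explicit complex, and the deduction of the theorem from it. About long geodesics we use only that their degrees are non-positive. We do not compare our equivalence with Abouzaid's particular map, or with the length filtration.

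Čech resolutions by fibres appear in [N, FSS], and filtered approximations by fibres in [ABC, GVZ]. Step 2 follows the pattern of Adams's comparison argument [Ad] and is a form of the Koszul duality discussed in [FSS, EL]. The passage from a bimodule to a homomorphism is a standard device; compare [K].

We assume the foundations needed to define the wrapped category: transversality, compactness, gluing and orientations for moduli spaces of dimension at most one [S, AbSe, A10, FOOO]. Section 2 lists what we use.

## 2. The Floer-theoretic setting

We may assume that $Q$ is connected, of dimension $n\ge1$. Fix a countable dense set $D\subset Q$ containing $q$. Two given points, equal or not, are non-conjugate along every geodesic for a $C^\infty$-generic metric [BG]. So we can choose a metric with this property for all pairs of points in $D$. Let $\mathrm{inj}$ be its injectivity radius. Put $H=|p|^2$ and $L_x=T_x^*Q$.

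Let $\mathcal W$ be the wrapped category with background class $b$ whose objects are the zero section $Q$ and finitely many fibres $L_x$, $x\in D$, to be chosen in Section 4. The zero section is an object because $b|_Q=w_2(Q)$. **This is our only use of the hypothesis on $b$.** Up to equivalence, $A=\hom(L_q,L_q)$ does not depend on the choices made here.

### Polygons

We use the definition by quadratic Hamiltonians [A10, A12]. Since $H$ is homogeneous and our Lagrangians are conical, it takes the following form.

Morphism groups are freely generated by the time-one chords of $H$. For the pair $(Q,Q)$ only, one adds to $H$ a compactly supported Morse perturbation. The differential counts strips. For $d\geq 2$, the operation $\mu^d$ counts rigid *polygons*, which are solutions of
$$(du-X_{H_S}\otimes\alpha_S)^{0,1}=0.\tag{1}$$
Here $S$ ranges over the moduli space $\mathcal R_d$ of discs with $d$ inputs and one output. The one-form $\alpha_S$ is closed and vanishes on $\partial S$. It has weight $w_k>0$ on the $k$th end, and the output has weight $w_0=\sum_{k\ge1}w_k$. Chords of $wH$ are identified with chords of $H$ by rescaling. The data are consistent over $\overline{\mathcal R}_d$ up to rescaling.

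Suppose that at most one side of $S$ is labelled $Q$. Then no $(Q,Q)$ chord occurs, even after breaking. For such polygons fix *reference data* $(\alpha_S,J_S,H_S=H)$, independent of which fibres label the sides. The actual data are an arbitrarily small generic perturbation of $(J_S,H_S)$, with $H_S-H$ supported in the unit disc bundle and the thick part of $S$.

We use four standard facts.

**(F1) Degrees.** Chords from $L_x$ to $L_y$ are geodesics from $x$ to $y$. With all fibres graded alike, the degree of a chord is minus its number of conjugate points, counted with multiplicity. This is the usual computation of the Maslov index for a fibrewise convex Hamiltonian [D]. In particular, all these degrees are at most $0$.

The only chord between $L_x$ and $Q$ is the constant one. Grade $Q$ so that the generator $a_x$ of $\hom(L_x,Q)$ has degree $0$. The generator $a_x^\vee$ of $\hom(Q,L_x)$ then has degree $n$.

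**(F2) Energy.** The *length* of a chord is the length of its projection to $Q$. A chord of $wH$ of length $\ell$ has action $-\ell^2/4w$. For a polygon with at most one side on $Q$, Stokes' theorem therefore gives
$$E(u)+\frac{\ell_0^2}{4w_0}=\sum_{k=1}^d\frac{\ell_k^2}{4w_k}+\kappa(u).\tag{2}$$
Here $E(u)=\frac12\int|du-X_{H_S}\otimes\alpha_S|^2$. For fixed $d$, the curvature term $\kappa(u)$ tends to zero uniformly with the perturbation. It vanishes for strips. By the maximum principle [AbSe, Lemma 7.2], curves whose asymptotic chords have bounded length stay in a fixed compact set.

**(F3) Units.** The category $\mathcal W$ is cohomologically unital. The unit of $L_x$ counts discs with no input and with $d\alpha_S\le0$, which adds the term $\int H\,d\alpha_S\le 0$ to the right side of (2). So the unit is represented by a multiple of the constant chord.

**(F4) The zero section.** We have $H^0\hom(Q,Q)\cong\mathbb Z$, as for any closed connected exact Lagrangian brane [S].

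### Polygons with a marked point

We also need the usual description of an output in $\hom(Q,Q)$ by evaluation at a boundary point.

Let $K$ be a smooth triangulation of $Q$. Take $S\in\mathcal R_d$, $d\ge2$, with sides labelled $Q,L_{x_1},\dots,L_{x_{d-1}},Q$, and fill in its output puncture. The two outer sides merge into one side, which carries a marked point.

A *marked polygon* is a solution of (1) on this surface, with one change to the data. The closed form $\alpha_S$ need not vanish on the side labelled $Q$, and we require $H_S=H$ at the boundary points where it does not. Since $H|_Q=0$, identity (2) holds with the $\ell_0$ term omitted. Since $Q$ is compact, the maximum principle is unaffected. As before, we use small perturbations of fixed reference data. Over $\partial\overline{\mathcal R}_d$, the components without the marked point carry the data defining $\mu$.

Define $\theta^d(y_d,\dots,y_1)\in C^*(K)$ by letting its value on an oriented simplex $\rho$ be the signed number of rigid marked polygons that send the marked point into $\rho$. The operation $\theta^d$ has degree $2-d$. The same count for a disc with one input and all of its boundary on $Q$ is the PSS chain map (compare [Al, Z])
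$$\Psi:\hom(Q,Q)\to C^*(K).$$
These counts need no orientation of $Q$. Relative Pin structures orient the moduli spaces relative to the pullback of $\det TQ$ at the marked point [S, Section 11], so the fibre products with oriented simplices are oriented.

**Lemma 1.** *Let $(T,\delta_T)$ be a twisted complex of fibres and let $a\in\hom^0(T,Q)$ be closed. Define*
$$\Theta:\hom(Q,T)\to C^*(K),\qquad \Theta(y)=\sum_d\pm\,\theta^d(a,\delta_T,\dots,\delta_T,y),$$
*with the same signs as in the composition map $a_*:\hom(Q,T)\to\hom(Q,Q)$. Then $\Theta$ is a chain map homotopic to $\Psi a_*$.*

*Proof.* At an end of a one-dimensional moduli space, either the marked point reaches $\partial\rho$, or a strip or polygon splits off along a proper consecutive subset of the inputs. Exactness excludes bubbles.

Insert the inputs $(a,\delta_T,\dots,\delta_T,y)$ and sum. The splittings involving only copies of $\delta_T$ cancel by the Maurer–Cartan equation. Those involving $a$ cancel because $a$ is closed. Those involving $y$ give $\Theta$ of the differential of $y$. So $\Theta$ is a chain map.

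Now glue the disc defining $\Psi$ to the output of each polygon defining $\mu^d$. This gives the same marked surfaces, with other data. The spaces of data are contractible. So, by induction on $d$, we can choose consistent paths from the data for $\theta^d$ to the glued data, and then let the gluing length tend to infinity.

The one-dimensional parametrised moduli spaces have the ends listed above, together with ends counted by $\theta^d$ and by $\Psi\mu^d$. By the same cancellations, the count of rigid parametrised solutions is the required homotopy. ∎

## 3. Short chords

Put $N=2n+2$. The constants in this section depend only on the metric and the reference data, and not on the choice of fibres or triangulation.

**Lemma 2.** *For every $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,\varepsilon)$ such that the following holds for all sufficiently small perturbations. Let $u$ have at most $N$ inputs, all of length less than $\delta(\varepsilon)$.*

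*(a) If $u$ is a strip or polygon with at most one side on $Q$, then its output has length less than $\varepsilon$.*

*(b) If $u$ is a marked polygon, then it sends the marked point to within $\varepsilon$ of $x_1$.*

*Proof.* The weights are bounded above and away from zero on the compact spaces $\overline{\mathcal R}_d$, $d\le N$. So (a) follows from (2).

For (b), take a sequence of marked polygons whose input lengths and perturbations tend to zero. After passing to a subsequence, the domains converge in $\overline{\mathcal R}_d$ and all the points $x_i$ converge to one point $x$. The curves stay in a compact set, and their energies tend to zero. So on the component of the limit domain that carries the marked point, a subsequence converges locally smoothly to a solution of $du=X_H\otimes\alpha_S$.

The image of this solution lies in a single orbit of $X_H$. It meets $Q$, where $X_H=0$, so the solution is constant. It also meets $L_x$, so its value is $x$. ∎

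Put $r=\delta(\mathrm{inj})/2$. If $d(x,y)<r$, the minimal geodesic gives a generator $c_{xy}\in\hom^0(L_x,L_y)$, defined up to sign.

**Lemma 3.** *The signs can be chosen so that $c_{xx}$ represents the unit and, for points at mutual distance less than $r$,*
$$\mu^2(c_{yz},c_{xy})=c_{xz},\qquad \mu^2(a_y,c_{xy})=a_x .$$
*For such points and for $d\le N$, $d\ne2$, the operation $\mu^d$ vanishes on strings of the forms $(c,\dots,c)$, $(a,c,\dots,c)$ and $(c,\dots,c,a^\vee)$.*

*Proof.* By Lemma 2(a), $\mu^d(c,\dots,c)$ is a multiple of a minimal geodesic, which has degree $0$. All the vanishing statements now follow because $\mu^d$ has degree $2-d$.

By (F3), the unit of $L_x$ is a multiple of $c_{xx}$. It acts as the identity on $\hom(L_x,Q)=\mathbb Z$. So the unit is $\pm c_{xx}$, and $\mu^2(c_{xx},c_{xx})=\pm c_{xx}$.

Move $y$ and $z$ to $x$ along minimal geodesics, keeping the perturbation small. Consider the parametrised space of triangles whose three asymptotic chords are minimal. A non-trivial strip strictly decreases length, so none can break off at an input. The triangle in a broken limit then has minimal output by Lemma 2(a), so no strip breaks off at the output either. The space is thus a compact cobordism, and
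$$\mu^2(c_{yz},c_{xy})=\pm c_{xz}.$$

Taking $z=x$ shows that $c_{xy}$ is an isomorphism in cohomology. Hence $\mu^2(a_y,c_{xy})=\pm a_x$. Choose the sign of $c_{xy}$ to make this sign positive. Composing the displayed equation with $a_z$ and using associativity shows that its sign is then positive too. ∎

**Lemma 4.** *For sufficiently small perturbations, $\theta^2(a_x,a_x^\vee)$ is, up to sign, the cochain dual to a single $n$-simplex.*

*Proof.* For the reference data, (2) shows that every solution has zero energy. So the only solution is the constant at $x$.

The linearised equation there is equation (1) on $T^*(T_xQ)$, with the flat metric and linear complex structures. The same energy identity shows that its kernel is zero. Its index is $n-|a_x|-|a_x^\vee|=0$, so the constant solution is regular.

By compactness and the implicit function theorem, nearby data also have exactly one solution. For generic data its marked point lies in the interior of an $n$-simplex. ∎

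## 4. The zero section as a complex of fibres

Put $\eta=r/3$, and choose $h>0$ with
$$2h<\delta(\eta/2),\qquad 3(n+1)h\le\eta .$$
Choose a smooth triangulation $K$ whose simplices have diameter less than $h$, and order its vertices. For each simplex $\sigma$, choose a point $x_\sigma\in D$ in the open star $\operatorname{st}\sigma$. Arrange that $x_{v_0}=q$ for some vertex $v_0$.

The fibres $L_\sigma=L_{x_\sigma}$ are the fibres in $\mathcal W$. We now fix perturbations small enough for Section 3, and abbreviate $c_{x_\sigma x_\tau}$ and $a_{x_\sigma}$ to $c_{\sigma\tau}$ and $a_\sigma$. Every point of $\sigma$ is within $h$ of $x_\sigma$. If $\sigma$ and $\tau$ share a vertex, then $d(x_\sigma,x_\tau)<2h$.

A linear map $\varphi$ of simplicial chains has *radius at most $t$* if $d(x_\sigma,x_\tau)\le t$ whenever $\tau$ occurs in $\varphi(\sigma)$. The next lemma is the acyclic carrier argument.

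**Lemma 5.** *Let $\mathfrak o,\mathfrak o'$ be local systems of infinite cyclic groups on $Q$, and let $\varphi:C_*(K;\mathfrak o)\to C_*(K;\mathfrak o')$ be a chain map of radius at most $\eta$. Suppose that for each vertex $v$ the coefficients of $\varphi(v)$ sum to $\pm1$, in trivialisations over the ball $B(x_v,2\eta)$. Then these sums define an isomorphism $\iota:\mathfrak o\to\mathfrak o'$, and $\varphi$ is homotopic to $\iota_*$ by a homotopy of radius at most $2\eta$.*

*Proof.* Balls of radius at most $3\eta$ are contractible. For an edge $e$, the coefficients of $\varphi(\partial e)=\partial\varphi(e)$ sum to zero in a local trivialisation. So the isomorphisms $\mathfrak o_v\to\mathfrak o'_v$ given by the sums commute with transport along edges. This defines $\iota$.

By induction on $k=\dim\sigma$, we construct a chain $s(\sigma)$ supported in $B(x_\sigma,\eta+(3k+2)h)$ such that
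$$\partial s(\sigma)=\varphi(\sigma)-\iota_*(\sigma)-s(\partial\sigma).$$
The right side is a cycle in $B(x_\sigma,\eta+(3k+1)h)$, with coefficient sum zero if $k=0$. It therefore bounds in that ball, and hence in the subcomplex formed by the closed simplices meeting the ball. This gives $s(\sigma)$. The radius of $s$ is at most $\eta+3(n+1)h\le2\eta$. ∎

Define
$$T=\bigoplus_{\sigma\in K}L_\sigma[\dim\sigma].$$
A linear endomorphism $\varphi$ of $C_*(K)$ of radius at most $2\eta$ gives a morphism $\widehat\varphi:T\to T$, obtained by multiplying its matrix entry from $\sigma$ to $\tau$ by $c_{\sigma\tau}$. Give $T$ the differential $\delta_T=\widehat\partial$, and put $a=\sum_v a_v\in\hom^0(T,Q)$, summed over the vertices.

Lemma 3 says that the $c_{\sigma\tau}$ and $a_\sigma$ compose like identity maps of $\mathbb Z$, with no higher products. A composable string of copies of $\widehat\partial$ has length at most $n$. So every operation in the following list has at most $N$ inputs, and involves points at mutual distance at most $2\eta+4h<r$. Up to the usual signs depending only on degrees, Lemma 3 gives:

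* $\widehat\partial$ satisfies the Maurer–Cartan equation, because $\partial^2=0$. Thus $T$ is a twisted complex.
* The differential of $\widehat\varphi$ in $\hom(T,T)$ is $\widehat{[\partial,\varphi]}$.
* $\hom(T,Q)=C^*(K)$. The element $a$ is the augmentation cocycle, and composition with $\widehat\varphi$ is precomposition of cochains with $\varphi$.
* $\hom(Q,T)=C_{n-*}(K;\mathfrak o)$, where $\mathfrak o$ is the local system formed by the groups $\mathbb Za^\vee_\sigma$ and the isomorphisms induced by the $c_{\sigma\tau}$.

**Proposition 6.** *For every object $L$ of $\mathcal W$, composition with $a$ is a quasi-isomorphism $\hom(L,T)\to\hom(L,Q)$.*

*Proof.* We construct an inverse to $a$ in cohomology.

*A right inverse.* Let $\mathrm{or}$ be the orientation local system of $Q$. Let $\mathrm{PD}:C^*(K)\to C_{n-*}(K;\mathrm{or})$ be the cap product with the fundamental cycle. Consider the chain map
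$$\mathrm{PD}\circ\Theta:C_*(K;\mathfrak o)\to C_*(K;\mathrm{or}).$$
By Lemma 2(b), its radius is at most $\eta/2+3h\le\eta$. By Lemma 4, it sends each vertex to plus or minus a vertex. By Lemma 5, it is a quasi-isomorphism. Lemma 1 now shows that the composite
$$H^0\hom(Q,T)\xrightarrow{\ a_*\ }H^0\hom(Q,Q)\xrightarrow{\ \mathrm{PD}\circ\Psi\ }H_n(Q;\mathrm{or})\cong\mathbb Z$$
is an isomorphism. The middle group is $\mathbb Z$ by (F4), so $a_*$ is onto. Choose a cocycle $\beta\in\hom^0(Q,T)$ with $[a][\beta]=1_Q$.

*It is also a left inverse.* The composite of $a$ followed by $\beta$ is a cocycle in $\hom^0(T,T)$. It is a sum of terms
$$\mu^d(c,\dots,c,a^\vee_\sigma,a_v,c,\dots,c),\qquad d\le N .$$
These polygons have one side on $Q$, and their inputs are shorter than $2h$. By Lemma 2(a), the composite equals $\widehat\varphi$ for a map $\varphi$ of degree zero and radius at most $\eta$.

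Since $\widehat\varphi$ is closed, $\varphi$ is a chain map. Moreover $[a][\widehat\varphi]=[a][\beta][a]=[a]$ in $H^0(K)$, so $\varphi$ preserves the augmentation. By Lemma 5, $\varphi$ is homotopic to the identity by a homotopy of radius at most $2\eta$. Hence
$$[\beta][a]=[\widehat{\mathrm{id}}].$$

Finally, composition with $\widehat{\mathrm{id}}$ is a quasi-isomorphism of $\hom(L,T)$. Indeed, it preserves the finite filtration by $\dim\sigma$ and acts on the graded pieces by the units $c_{\sigma\sigma}$. So $a_*$ is injective on cohomology, and it is surjective because $[a][\beta]=1_Q$. ∎

## 5. Comparison with the path fibration

Let
$$Y=\hom(L_q,T)=\bigoplus_\sigma Y_\sigma,\qquad Y_\sigma=\hom(L_q,L_\sigma)[\dim\sigma].$$
This is a right $A_\infty$ module over $A$. Its operations send $Y_\sigma$ into the sum of the $Y_\tau$ with $\tau\subseteq\sigma$. Since $\mu^2(a_q,c_{qq})=a_q$, Proposition 6 gives
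$$H^*(Y)=\mathbb Z,\quad\text{generated by }c_{qq}\in Y_{v_0}.\tag{3}$$

Let $P$ be the contractible space of Moore paths in $Q$ that end at $q$. Let $P_\sigma\subset P$ be the open set of paths that start in $\operatorname{st}\sigma$. Put $V=C_{-*}(P)$ and $V_\sigma=C_{-*}(P_\sigma)$. As in [A12], products in $R$ are read from right to left, so appending loops makes these complexes left dg $R$-modules.

If $\tau\subseteq\sigma$, then $V_\sigma\subseteq V_\tau$. Therefore
$$B=\bigoplus_\sigma V_\sigma\otimes Y_\sigma\ \subset\ V\otimes Y$$
is closed under the differential and under the commuting actions of $R$ and $A$. It contains the cocycle $\xi=1\otimes c_{qq}\in V_{v_0}\otimes Y_{v_0}$, where $1$ is the path of length zero.

In the next two lemmas we use homological degrees. By (F1), $B$ lives in non-negative homological degrees.

**Lemma 7.** *The map $A\to B$, $y\mapsto\mu^2(\xi,y)$, is a quasi-isomorphism.*

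*Proof.* Filter $B$ by placing $C_i(P_\sigma)\otimes Y_\sigma$ in filtration $s=i+\dim\sigma$. The Floer differential preserves $s$. The boundary of cubes and the term $\mu^2(\widehat\partial,\cdot)$ lower $s$ by one. All other terms lower it by at least two. We obtain a first-quadrant spectral sequence converging to $H_*(B)$, with
$$E^1_{s,j}=\bigoplus_{i+\dim\sigma=s}C_i(P_\sigma)\otimes H^{-j}\hom(L_q,L_\sigma).$$

By Lemma 3, the groups $H^{-j}\hom(L_q,L_\sigma)$ are the sections over the stars of a local system on $Q$, with transition maps induced by the $c_{\sigma\tau}$. For each cube in $P_\sigma$, transport along its paths identifies this group with $H^{-j}(A)$. These identifications are compatible with faces of cubes and with the $c_{\sigma\tau}$.

Now $P_\sigma=\bigcap_{v\in\sigma}P_v$. So $(E^1_{*,j},d^1)$ is the Mayer–Vietoris total complex of the open cover $\{P_v\}$ of $P$, with constant coefficients $H^{-j}(A)$. Hence
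$$E^2_{s,j}=H_s\bigl(P;H^{-j}(A)\bigr).$$
This vanishes for $s>0$. For $s=0$ it is $H^{-j}(A)$, represented by the elements $1\otimes y\in V_{v_0}\otimes Y_{v_0}$. The lemma follows because $c_{qq}$ represents the unit. ∎

**Lemma 8.** *The map $R\to B$, $\omega\mapsto\omega\xi$, is a quasi-isomorphism.*

*Proof.* Write $\mathbb Z\otimes^{\mathbb L}_R-$ for the bar construction associated with the augmentation $R\to\mathbb Z$.

The star of $\sigma$ is contractible. So appending loops to a fixed path in $P_\sigma$ is a quasi-isomorphism of $R$-modules $R\to V_\sigma$. The augmentation of $V_\sigma$ therefore induces a quasi-isomorphism $\mathbb Z\otimes_R^{\mathbb L}V_\sigma\to\mathbb Z$. Filtering by $\dim\sigma$, we find that the augmentations induce a quasi-isomorphism
$$\mathbb Z\otimes^{\mathbb L}_RB\to Y,$$
which sends $\xi$ to $c_{qq}$. Let $M$ be the cone of $R\to B$. By (3), $\mathbb Z\otimes^{\mathbb L}_RM$ is acyclic.

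Next we split $M$ according to the elements of $\pi=\pi_1(Q,q)$. A generator $\gamma\otimes y\in V_\sigma\otimes Y_\sigma$ determines a class in $\pi$: follow the geodesic $y$, then a path inside $\operatorname{st}\sigma$, then a path of the cube $\gamma$.

The differential preserves this class. Indeed, projecting a polygon to $Q$ shows that its output is homotopic to the concatenation of its inputs. In a term from $\sigma$ to $\tau$, all the stars and short geodesics involved lie in the contractible ball $B(x_\tau,3h)$. So $M=\bigoplus_{g\in\pi}M_g$ as a complex, and a loop in the class $g'$ maps $M_g$ to $M_{g'g}$.

Suppose that $M$ is not acyclic. It is bounded below, so there is a least $k$ with $H_k(M)\ne0$. Since $R$ lives in non-negative homological degrees and $H_0(R)=\mathbb Z[\pi]$,
$$H_k(\mathbb Z\otimes_R^{\mathbb L}M)=\mathbb Z\otimes_{\mathbb Z[\pi]}H_k(M).$$
The group $\pi$ permutes the summands $H_k(M_g)$ simply transitively. So the right side is isomorphic to any one of them, and is non-zero. This is a contradiction. ∎

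## 6. From the bimodule to a homomorphism

The following algebraic lemma finishes the proof.

**Lemma 9.** *Let $A$ be an $A_\infty$ algebra and $R$ a dg algebra. Let $B$ be a left dg $R$-module with a commuting right $A_\infty$ action of $A$. Assume that all three are free as graded abelian groups. Suppose that $\xi\in B^0$ is a cocycle such that both $\omega\mapsto\omega\xi$ and $y\mapsto\mu^2(\xi,y)$ are quasi-isomorphisms. Then there is an $A_\infty$ equivalence $A\to R$.*

*Proof.* Let $\mathcal C=\bigoplus_{k\ge0}A[1]^{\otimes k}$ be the bar coalgebra, with coproduct $\Delta$ and differential $d_{\mathcal C}$. Then $\operatorname{Hom}(\mathcal C,R)$ is a dg algebra under the convolution product $*$. Convolution also makes $\operatorname{Hom}(\mathcal C,B)$ a left dg module over it, with differential
$$dm=\mu_B(m\otimes1)\Delta-(-1)^{|m|}\,m\,d_{\mathcal C}.$$
An $A_\infty$ homomorphism $A\to R$ is the same thing as an element $f\in\operatorname{Hom}^1(\mathcal C,R)$ that vanishes on the empty word and satisfies $df+f*f=0$.

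We construct $f$ together with $m\in\operatorname{Hom}^0(\mathcal C,B)$, equal to $\xi$ on the empty word, so that both
$$U=df+f*f\qquad\text{and}\qquad W=dm+f*m$$
vanish. For any $f$ and $m$, the Leibniz rule gives
$$dU=U*f-f*U,\qquad dW=U*m-f*W.\tag{4}$$

Both $U$ and $W$ vanish on the empty word. Suppose that they vanish on words of length less than $k$, and let $U_k,W_k$ be their components of length $k$. Write $d_0$ for the part of each differential that preserves word length. Then (4) gives
$$d_0U_k=0,\qquad d_0W_k=U_k\,\xi .$$
So $(U_k,-W_k)$ is a cocycle in $\operatorname{Hom}\bigl(A[1]^{\otimes k},\operatorname{Cone}(R\to B)\bigr)$.

The cone is an acyclic complex of free abelian groups, hence contractible. So there are $f_k$ and $m_k$, supported on words of length $k$, with
$$d_0f_k=-U_k,\qquad d_0m_k+f_k\,\xi=-W_k.$$
Adding them to $f$ and $m$ removes the errors in length $k$ and changes nothing in smaller lengths. Induction gives $U=W=0$.

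In length one, the equation $W=0$ says that $y\mapsto f_1(y)\xi$ is homotopic, up to sign, to $y\mapsto\mu^2(\xi,y)$. Hence $f_1$ is a quasi-isomorphism. It is a chain homotopy equivalence because $A$ and $R$ are complexes of free abelian groups. ∎

**Proof of the Theorem.** By Lemmas 7 and 8, the pair $(B,\xi)$ of Section 5 satisfies the hypotheses of Lemma 9. This gives an $A_\infty$ equivalence $CW^*_b(T^*_qQ)\to C_{-*}(\Omega_qQ)$. ∎
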